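\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Unipotent Factorization by Reduction to an Interval]{Unipotent Factorization of Vector Bundle Automorphisms by Reduction to an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hultgren and Wold that a nullhomotopic special automorphism of a real or complex vector bundle is a product of transvections. It uses only row operations along an interval and partitions of unity. It applies to all finite dimensional paracompact Hausdorff spaces, and gives an explicit number of factors, linear in both the rank and the dimension.
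\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\C$. Gaussian elimination writes a matrix in $\SL_k(\K)$ as a product of elementary matrices $\id+\lambda e_{ij}$, $i\neq j$. When the matrix depends continuously on a point of a space $X$, the pivots may vanish, and it is no longer clear that the factors can be chosen continuously. After work of Thurston and Vaserstein \cite{TV86} on Euclidean spaces, Vaserstein \cite{Vas88} proved that they can be so chosen for every nullhomotopic map from a finite dimensional normal space, provided that
\begin{equation}\label{eq:rank}
k\geq 3 \text{ if } \K=\R, \qquad k\geq 2 \text{ if } \K=\C.
\end{equation}
Hultgren and Wold \cite{HW} found the corresponding theorem for vector bundles over locally finite CW-complexes of finite dimension. For later developments we refer to the survey \cite{HK}. The purpose of this paper is to prove the theorem of Hultgren and Wold by elementary means.

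Let $V\rightarrow X$ be a $\K$-vector bundle of rank $k$, and put $I=[0,1]$. We regard automorphisms of $V$ as continuous sections of $\mathrm{End}(V)$. An automorphism $S$ is \emph{special} if $\det S=1$ on every fiber. It is \emph{nullhomotopic} if there are special automorphisms $S_t$, with $S_t(x)$ continuous in $(x,t)\in X\times I$, such that $S_0=\id$ and $S_1=S$. A linear map $E$ is a \emph{transvection} if
$$
(E-\id)^2=0 \quad\text{and}\quad \mathrm{rank}(E-\id)\in\{0,1\},
$$
and a transvection of $V$ is an automorphism with this property on every fiber. If $E$ is a transvection, then so is $\id+\lambda(E-\id)$ for every scalar $\lambda$. The choice $\lambda=-1$ gives $E^{-1}$.

We write $\dim X\leq d$ if every open covering of $X$ has an open refinement in which no point lies in more than $d+1$ sets.

\begin{theorem}\label{thm:1}
Let $X$ be a paracompact Hausdorff space with $\dim X\leq d$, and let $V\rightarrow X$ be a $\K$-vector bundle whose rank $k$ satisfies \eqref{eq:rank}. Put
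\begin{equation}\label{eq:n}
n=4k+3 \text{ if } \K=\R, \qquad n=4k-4 \text{ if } \K=\C.
\end{equation}
Then every nullhomotopic special automorphism $S$ of $V$ can be written as
$$
S=E_N\circ\cdots\circ E_1, \qquad N=2(d+1)n,
$$
where $E_1,\ldots,E_N$ are transvections of $V$.
\end{theorem}

\begin{remark}
A CW-complex of dimension $d$ is paracompact and Hausdorff, and has covering dimension $d$ (see \cite[Chapter~1]{FP}). Theorem~\ref{thm:1} therefore contains \cite[Theorem~1]{HW}. We do not claim that the value of $N$ is optimal.
\end{remark}

For a sum of line bundles, the same proof gives factors that are elementary with respect to the splitting.

\begin{theorem}\label{thm:2}
In the situation of Theorem~\ref{thm:1}, let $V=L_1\oplus\cdots\oplus L_k$ be a splitting into line bundles. Then $S$ is a product of at most $2(d+1)(2k(k-1)+15)$ transvections, each of the form $\id+f$ with $f$ a continuous section of one of the bundles $\mathrm{Hom}(L_q,L_p)\subset \mathrm{End}(V)$, $p\neq q$.
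\end{theorem}

\begin{remark}
This gives \cite[Theorem~2]{HW}. For trivial $V$ it gives Vaserstein's factorization over paracompact spaces, with an explicit bound. The symplectic theorems of \cite{HW} are not treated here.
\end{remark}

\subsection{Uniform homotopies}
When $X$ is not compact, the paths $t\mapsto S_t(x)$ need not be equicontinuous, so no subdivision of $I$ need cut $S$ into finitely many factors close to the identity. Hultgren and Wold deal with this by adapting Vaserstein's strategy. They pass to a compact group by the Gram--Schmidt process, replace the homotopy by a uniform one, and factor automorphisms close to the identity by Gauss--Jordan elimination. The first and last steps are inductions over skeleta. The middle step is a bundle version of a theorem of Calder and Siegel \cite{CS78,CS80}, which they prove using finiteness properties of loop spaces and a form of cellular approximation.

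The same three ingredients appear in the recent work of Huang and Tran \cite{HT} on orthogonal groups. Ioni\c t\u a and Kutzschebauch \cite{IK} treat holomorphic bundles of rank two. They note that the topological part of their argument, which also relies on factorization near the identity, can be adapted to reprove the theorem of \cite{HW} over manifolds.

The proof below uses none of the three ingredients, and it does not use Vaserstein's theorem.

\subsection{Overview of proofs}
We keep the given homotopy and factor all of it, locally in $x$. For a fixed $x_0$, the path $t\mapsto S_t(x_0)$ depends on a single real parameter, so pivots can be moved off zero, and row operations write the path as a product of $n$ paths of transvections, however long it is. The same formulas work for $x$ near $x_0$ (Proposition~\ref{prop:interval}). Since $n$ does not depend on $x_0$, these neighbourhoods can be regrouped into $d+1$ open sets, over each of which the homotopy has $n$ factors. A partition of unity then divides the time interval among these sets, and each set contributes $2n$ global factors.

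The individual devices are known. The row operations are the stable range reduction of Bass \cite{Bass} and Vaserstein \cite{Vas71}, applied to functions on an interval. The regrouping is Ostrand's colouring theorem \cite{Ost}, which is also used in \cite{HW}. Dividing time by a partition of unity is familiar from the theory of fibrations \cite{Dold}, and automorphisms of the form $S_{\chi(x)}(x)$ are used to split $S$ in \cite[Section~4.1]{IK}. Our patching step is a topological analogue of the local-global principle of Quillen and Suslin \cite{Sus}, which Bak, Basu and Rao \cite{BBR} extended to transvection groups. The contribution of this paper is the observation that these devices reduce the whole theorem to the case of an interval.

\subsection{Organisation of the paper}
Section~\ref{sec:interval} contains the matrix computations. Section~\ref{sec:proofs} contains the patching argument and the proofs of both theorems.

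\section{Factorization along an interval}\label{sec:interval}

Throughout this section $X$ is any topological space, $x_0$ is a point of $X$, $k$ satisfies \eqref{eq:rank}, and $n$ is given by \eqref{eq:n}. We prove the following local statement.

\begin{proposition}\label{prop:interval}
Let $F:X\times I\rightarrow \SL_k(\K)$ be continuous. Then $x_0$ has an open neighbourhood $U$ such that $F=T_1\cdots T_n$ on $U\times I$, where each $T_i$ is a continuous map from $U\times I$ to the set of transvections of $\K^k$.
\end{proposition}

For $m\leq k$ we identify $G\in\SL_m(\K)$ with $\mathrm{diag}(G,\id)\in\SL_k(\K)$. For a column $c$ and a row $r$, both with $m-1$ entries, consider the transvections
$$
A_m(c)=\begin{bmatrix}\id & c\\ 0&1\end{bmatrix},\qquad
B_m(r)=\begin{bmatrix}\id & 0\\ r&1\end{bmatrix}
$$
in $\SL_m(\K)$. Their inverses are $A_m(-c)$ and $B_m(-r)$. We write a vector in $\K^m$ as $(v,a)$ with $v\in\K^{m-1}$ and $a\in\K$, so that
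$$
A_m(c)(v,a)=(v+ac,\,a),\qquad B_m(r)(v,a)=(v,\,a+rv).
$$
The conjugate transpose of $v$ is denoted by $v^*$. The next lemma supplies the pivots.

\begin{lemma}\label{lem:pivot}
Let $2\leq m\leq k$ and let $G:X\times I\rightarrow\SL_m(\K)$ be continuous. There are an open neighbourhood $U$ of $x_0$ and a continuous map $P:U\times I\rightarrow\SL_m(\K)$ such that the first $m-1$ entries of the last column of $PG$ have no common zero on $U\times I$. Moreover:
\begin{itemize}
\item[(1)] if $\K=\C$ or $m\geq 3$, then $P=A_m(c)$ with $c$ continuous;
\item[(2)] if $\K=\R$ and $m=2$, then $P$ is a product of eight factors, alternately of the forms $A_3(c)$ and $B_3(r)$, with $c$ and $r$ continuous.
\end{itemize}
\end{lemma}

We first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:interval}]
Let $G$, $U$ and $P$ be as in Lemma~\ref{lem:pivot}, and let $(v,a)$ be the last column of $PG$. Since $v$ has no zeros, the row $s=(1-a)v^*/|v|^2$ is continuous on $U\times I$. Now $B_m(s)$ takes $(v,a)$ to $(v,1)$, and $A_m(-v)$ takes $(v,1)$ to $(0,1)$. Hence
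$$
A_m(-v)B_m(s)PG=\begin{bmatrix}G'&0\\ r&1\end{bmatrix}=G'B_m(r)
$$
for a continuous row $r$ and a continuous map $G':U\times I\rightarrow\SL_{m-1}(\K)$. In other words,
\begin{equation}\label{eq:step}
G=P^{-1}\,B_m(-s)\,A_m(v)\,G'\,B_m(r).
\end{equation}
Starting with $G=F$, apply \eqref{eq:step} for $m=k,k-1,\ldots,2$, each time to the map $G'$ from the previous step and on a smaller neighbourhood of $x_0$. The process ends in the trivial group $\SL_1(\K)$. Each step produces four transvections, except that the step $m=2$ produces eleven when $\K=\R$. The total is $4(k-1)$ for $\K=\C$ and $4(k-2)+11$ for $\K=\R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Let $(v,a)$ be the last column of $G$. It has no zeros. In both cases we use that, $I$ being compact, a continuous real function which is positive on $\{x_0\}\times I$ is positive on $U\times I$ for some open neighbourhood $U$ of $x_0$.

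(1) Here $\K^{m-1}$ has real dimension at least two, so the image of a polygonal path has empty interior, and an arbitrarily small translation moves it off the origin. We may therefore approximate $t\mapsto v(x_0,t)$ uniformly by a path $b:I\rightarrow\K^{m-1}\setminus\{0\}$. The function $|v|^2+|a|^2$ has a positive minimum on $\{x_0\}\times I$. So if the approximation is close enough, then
$$
\mathrm{Re}(b^*v)+|a|^2>0
$$
on $\{x_0\}\times I$, and hence on some $U\times I$. Let $P=A_m(\bar a\,b/|b|^2)$. It replaces $v$ by $v'=v+|a|^2b/|b|^2$, which has no zeros because $b^*v'=b^*v+|a|^2\neq0$.

(2) Put $z=v+ia\in\C\setminus\{0\}$, and choose a continuous argument for the path $t\mapsto z(x_0,t)$. On some $U\times I$ the quotient $z(x,t)/z(x_0,t)$ has positive real part. Adding its principal argument to the chosen one, we get a continuous function $\theta$ on $U\times I$ with $(v,a)=|z|(\cos\theta,\sin\theta)$. Let $P\in\SL_2(\R)$ be the rotation through $-\theta$. The last column of $PG$ is then $(|z|,0)$, as required.

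To factor $P$ we use the third coordinate, which is available since $k\geq3$. For a unit vector $u\in\R^2$, put
$$
H(u):=\bigl(A_3(u)B_3(-2u^*)\bigr)^2
=\begin{bmatrix}\id-2uu^*&u\\ -2u^*&1\end{bmatrix}^2
=\begin{bmatrix}\id-2uu^*&0\\ 0&-1\end{bmatrix}.
$$
With $u_\theta=(\cos\frac{\theta}{2},\sin\frac{\theta}{2})$ we obtain
$$
H(u_0)H(u_\theta)=
\begin{bmatrix}-1&0&0\\ 0&1&0\\ 0&0&-1\end{bmatrix}
\begin{bmatrix}-\cos\theta&-\sin\theta&0\\ -\sin\theta&\cos\theta&0\\ 0&0&-1\end{bmatrix}
=\begin{bmatrix}P&0\\ 0&1\end{bmatrix}.
$$
The left hand side is a product of eight factors of the stated form.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Coloured coverings}
We need the following standard fact \cite{Ost}. For completeness we include the proof, which follows \cite[Lemma~5.9]{MS}.

\begin{lemma}\label{lem:colour}
Let $\mathcal U$ be an open covering of a paracompact Hausdorff space $X$ with $\dim X\leq d$. Then $X$ is covered by open sets $U_0,\ldots,U_d$, each of which is a disjoint union of open subsets of members of $\mathcal U$.
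\end{lemma}

\begin{proof}
Since $\dim X\leq d$, there is a locally finite partition of unity $\{\rho_\alpha\}$ subordinate to $\mathcal U$ with at most $d+1$ functions nonzero at each point. For a nonempty finite set $\sigma$ of indices, let $W_\sigma$ be the set where $\rho_\alpha>0$ and $\rho_\alpha>\rho_\beta$ for all $\alpha\in\sigma$ and $\beta\notin\sigma$. It is open by local finiteness, and it lies in a member of $\mathcal U$. If $\sigma\neq\tau$ have the same size, then $W_\sigma\cap W_\tau=\emptyset$, as one sees by comparing $\rho_\alpha$ and $\rho_\beta$ for $\alpha\in\sigma\setminus\tau$ and $\beta\in\tau\setminus\sigma$. Each $x$ lies in $W_\sigma$ for $\sigma=\{\alpha:\rho_\alpha(x)>0\}$. So we may take $U_j=\bigcup_{|\sigma|=j+1}W_\sigma$.
\end{proof}

\subsection{Patching and the proofs of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
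Let $S_t$ be a homotopy of special automorphisms from $\id$ to $S$. Call an open set $U\subset X$ \emph{good} if
\begin{equation}\label{eq:good}
S_t(x)=T_1(x,t)\cdots T_n(x,t),\qquad (x,t)\in U\times I,
\end{equation}
for transvections $T_i(x,t)$ of $V_x$ depending continuously on $(x,t)$. Proposition~\ref{prop:interval}, applied in local trivializations, shows that the good sets cover $X$. Open subsets of good sets are good, and so are disjoint unions of good sets, because $n$ is fixed. By Lemma~\ref{lem:colour}, $X$ is covered by $d+1$ good sets $U_0,\ldots,U_d$.

Choose a partition of unity $\varphi_0,\ldots,\varphi_d$ with $\supp\varphi_j\subset U_j$, and put $t_0=0$ and $t_{j+1}=\varphi_0+\cdots+\varphi_j$. Since $t_{d+1}=1$, we have the telescoping product
$$
S=Q_d\circ\cdots\circ Q_0,\qquad Q_j(x)=S_{t_{j+1}(x)}(x)\,S_{t_j(x)}(x)^{-1}.
$$
It remains to write each $Q_j$ as a product of $2n$ transvections of $V$.

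Fix $j$, and let $T_1,\ldots,T_n$ be the factors in \eqref{eq:good} over $U_j$. As $X$ is normal, there is a continuous function $\chi:X\rightarrow I$ with $\chi=1$ on $\supp\varphi_j$ and $\supp\chi\subset U_j$. The transvections
$$
\tilde T_i(x,t)=\id+\chi(x)\bigl(T_i(x,t)-\id\bigr),
$$
extended by the identity for $x\notin U_j$, are continuous on all of $X\times I$. Put $\tilde S=\tilde T_1\cdots\tilde T_n$. We claim that
\begin{equation}\label{eq:patch}
Q_j(x)=\tilde S\bigl(x,t_{j+1}(x)\bigr)\,\tilde S\bigl(x,t_j(x)\bigr)^{-1}\qquad\text{for all } x\in X.
\end{equation}
If $\varphi_j(x)>0$, then $\chi(x)=1$, so $\tilde S(x,t)=S_t(x)$ for all $t$ and \eqref{eq:patch} holds. If $\varphi_j(x)=0$, then $t_{j+1}(x)=t_j(x)$ and both sides are the identity. This proves the claim. The right hand side of \eqref{eq:patch} is a product of the $2n$ transvections $x\mapsto\tilde T_i(x,t_{j+1}(x))$ and $x\mapsto\tilde T_i(x,t_j(x))^{-1}$ of $V$.
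\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We have
$$
A_m(c)=\prod_{i<m}(\id+c_ie_{im}),\qquad B_m(r)=\prod_{i<m}(\id+r_ie_{mi}).
$$
So the proof of Proposition~\ref{prop:interval} writes $F$ on $U\times I$ as a product of $n'$ elementary matrices $\id+\lambda_ie_{p_iq_i}$ with continuous $\lambda_i$, where $n'=2k(k-1)$ for $\K=\C$ and $n'=2k(k-1)+15$ for $\K=\R$. The sequence of positions $(p_i,q_i)$ depends only on $k$ and $\K$.

Now repeat the proof of Theorem~\ref{thm:1} with $n'$ in place of $n$. Use local frames whose $p$th vector spans $L_p$, and require in \eqref{eq:good} that $T_i-\id$ take values in $\mathrm{Hom}(L_{q_i},L_{p_i})$. This requirement is preserved by restriction, disjoint unions, multiplication of $T_i-\id$ by $\chi$, and inversion. Hence all $2(d+1)n'$ factors have the asserted form.
\end{proof}

\end{document}
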